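\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\g{\mathfrak{g}} \def\h{\mathfrak{h}} \def\m{\mathfrak{m}}
\def\p{\mathfrak{p}} \def\q{\mathfrak{q}} \def\n{\mathfrak{n}}
\def\s{\mathfrak{s}} \def\e{\mathfrak{e}} \def\f{\mathfrak{f}}
\def\w{\mathfrak{w}} \def\ga{\mathfrak{a}} \def\gb{\mathfrak{b}}
\def\gc{\mathfrak{c}} \def\gd{\mathfrak{d}} \def\gj{\mathfrak{j}}
\def\gk{\mathfrak{k}} \def\gl{\mathfrak{l}} \def\gr{\mathfrak{r}}
\def\gt{\mathfrak{t}} \def\gu{\mathfrak{u}} \def\gv{\mathfrak{v}}
\def\so{\mathfrak{so}} \def\su{\mathfrak{su}} \def\spl{\mathfrak{sp}}
\def\SO{\mathrm{SO}} \def\SU{\mathrm{SU}} \def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}} \def\T{\mathrm{T}}
\def\RM{\mathbb{R}} \def\CM{\mathbb{C}} \def\HM{\mathbb{H}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\R{\mathcal{R}} \def\N{\mathcal{N}} \def\cP{\mathcal{P}}
\def\cO{\mathcal{O}} \def\cS{\mathcal{S}} \def\cU{\mathcal{U}}
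\def\ad{\mathrm{ad}} \def\Ad{\mathrm{Ad}} \def\End{\mathrm{End}}
\def\bi{\mathbf{i}} \def\bj{\mathbf{j}} \def\bk{\mathbf{k}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Fact}[Lemma]{Fact}

\title{Compact homogeneous quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quaternionic structure on a manifold of dimension $4n\ge 8$ is a torsion-free $\mathrm{GL}(n,\HM)\Sp(1)$-structure. We classify all compact homogeneous quaternionic manifolds up to finite covers, with no assumption on the Euler characteristic, the fundamental group or the transitive group. They form three families: the two constructed by Joyce in 1992, and a third one obtained by a twist. In the simply connected case the underlying manifolds are listed explicitly.

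\medskip
\noindent 2020 {\it Mathematics Subject Classification}: Primary: 53C26, 53C30. Secondary: 32M10, 53C28, 17B22.

\smallskip
\noindent {\it Keywords}: Quaternionic structures, hypercomplex structures, homogeneous spaces, twistor spaces, root systems.
\end{abstract}
\maketitle

\section{Introduction}

An almost quaternionic structure on a manifold $M^{4n}$ is a sub-bundle $Q\subset\End(\T M)$ with local frames $I,J,K=IJ$ made of anti-commuting almost complex structures. For $n\ge2$ it is called {\em quaternionic}, or integrable, if some torsion-free connection preserves it \cite{sa}. Quaternion-K\"ahler manifolds are quaternionic, and so are hypercomplex manifolds, on which $I,J,K$ are globally defined and integrable. We call $(M,Q)$ {\em homogeneous} if a Lie group acts transitively on $M$ preserving $Q$.

Moroianu, Pilca and Semmelmann \cite{mps} determined the compact simply connected homogeneous almost quaternion-Hermitian manifolds with $\chi(M)\neq0$, and considered the case $\chi(M)=0$ to be inaccessible. That case contains every compact Lie group of dimension $4n$, with an arbitrary linear structure on its Lie algebra. It also contains the integrable examples of Joyce \cite{j}, which extend those of \cite{sstv} and were studied further in \cite{op}. In this paper we assume integrability and solve the classification problem for compact $M$ under no other hypothesis. This is the quaternionic counterpart of the work of Wang \cite{wa} and Tits \cite{t} on compact homogeneous complex manifolds.

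Two special cases were known. Compact homogeneous quaternion-K\"ahler manifolds of non-zero scalar curvature are Wolf spaces \cite{w65}, by a theorem of Alekseevskii \cite{al}. (The recently announced proofs of the LeBrun--Salamon conjecture \cite{oai,hlw} remove homogeneity from this statement when the scalar curvature is positive. They use a holomorphic contact structure on the twistor space, which is not available here.) Hypercomplex structures invariant under a {\em compact} transitive group all come from Joyce's construction. This was proved by Bedulli, Gori and Podest\`a \cite{bgp} under a metric hypothesis, and by Dimitrov and Tsanov \cite{dt1,dt2} without it.

Our main result is the following. The three types are described explicitly, in terms of roots, in Definition \ref{models}.

\begin{Theorem}\label{main}
Every compact connected homogeneous quaternionic manifold of dimension $4n\ge8$ has a finite cover which is isomorphic to a space $G/H$, with $G$ compact, of one of the following types:
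\begin{itemize}
\item Type H: Joyce's homogeneous hypercomplex manifolds.
\item Type T: their twists by a linear form on the Lie algebra of $G$.
\item Type S: Joyce's quotients of the manifolds of type H by a group locally isomorphic to $\U(2)$.
\end{itemize}
Conversely, all these spaces are homogeneous quaternionic manifolds.
\end{Theorem}

For simply connected manifolds this leads to a short list. A {\em Stiefel product} is a finite product $Y$ of complex Stiefel manifolds $\SU(N)/\SU(N-2r)$ with $0<2r<N$. If $k$ is the sum of the numbers $r$, then $\U(2)^k$ acts freely on $Y$ from the right, and we let $\Sp(1)=\SU(2)$ act diagonally.

\begin{Theorem}\label{list}
A compact simply connected manifold of dimension $4n\ge8$ admits a homogeneous quaternionic structure exactly when it is diffeomorphic to one of the following:
\begin{itemize}
\item A Stiefel product $Y$.
\item $Y/(\Sp(1)\cdot\U(1))$, where $\U(1)$ is any circle in the center of $\U(2)^k$.
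\item $(Y\times X)/\Sp(1)$, where $Y$ is a Stiefel product or a point and $X$ is one of
$$G/K,\quad \SU(2r),\quad \mathrm{Spin}(10)/(\SU(2)\times\SU(2)),\quad \mathrm{E}_6/\SU(4),\quad \mathrm{E}_6/\SU(2).$$
\end{itemize}
Here $G/(K\cdot\Sp(1))$ is a Wolf space, with $G$ simply connected and not of type $A$, and $K$ connected. The embeddings and the action of $\Sp(1)$ on $X$ are specified in the proof.
\end{Theorem}

We add a few comments. The Wolf spaces are the only members of the list with $\chi\ne0$. In dimension $8$ the list consists of the three Wolf spaces and $\SU(3)$.

Type T cannot be omitted. Every Stiefel product, starting with $\SU(3)$, carries homogeneous quaternionic structures which are not isomorphic to any structure of type H or S (Proposition \ref{new}). They are defined by a homogeneous version of the twist along a rotating vector field, an idea found in \cite{j} and in the H/Q-correspondence of Cort\'es and Hasegawa \cite{ch}.

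Non-compact groups give nothing new up to finite covers. This is very different from complex geometry, where one meets the Iwasawa manifold and the compact quotients of $\mathrm{SL}(2,\CM)$. Even for hypercomplex manifolds, non-compact groups were not covered by \cite{dt2}. Note that we do not treat manifolds which are only locally homogeneous, such as hypercomplex nilmanifolds.

The proof goes as follows. The action of the complexified Lie algebra along a single twistor line defines a bundle map over $\CP^1$ of degree at most $3$. Because of the real structure, it vanishes everywhere, at two points, or nowhere (Lemma \ref{types}). These are the three types. In Section 4 we combine the Tits fibration with a Borel density argument to show that the group is reductive and can be replaced by a compact one. For compact groups of type H or T, integrability says that $J$ is a $1$-cocycle of the subalgebra defining $I$. This cocycle is a coboundary except in one weight, and a sign argument controls that weight. We then split off highest roots one at a time, as in \cite{sstv,bgp,dt1}. Finally, type S is reduced to type H by means of the Swann bundle. The classical results we need are collected in the appendix.

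\section{Preliminaries}

Let $\pi:Z\to M$ be the twistor space of an almost quaternionic manifold, that is, the bundle of complex structures in $Q$, and let $\sigma(I)=-I$. By \cite{sa,pp}, $Q$ is quaternionic if and only if $Z$ has a complex structure for which $\sigma$ is anti-holomorphic, $d\pi:\T_IZ\to(\T_{\pi(I)}M,I)$ is complex linear for all $I$, and the fibers are rational curves with normal bundle $\cO(1)^{2n}$. For quaternionic $Q$ there is a canonical such structure, so automorphisms of $(M,Q)$ act holomorphically on $Z$. If $M$ is hypercomplex, the projection $Z=M\times\CP^1\to\CP^1$ is holomorphic.

We use the following conventions throughout:
\begin{itemize}
\item $M=G/H$ is compact, of dimension $4n\ge8$, with base point $o$. The Lie group $G$ is connected and acts almost effectively, and $\m=\g/\h$.
\item $C$ is the twistor line over $o$, and $\rho:H\to\SO(3)$ is the action on $Q_o$.
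\item For $z\in C$, $W_z\subset\m^\CM$ is the $(-i)$-eigenspace of $z$, and $\p_z\subset\g^\CM$ is its preimage. A bar denotes conjugation with respect to $\g$.
\end{itemize}
Given anti-commuting $I,J\in C$, we write $W=W_I$ and $\p=\p_I$, and we use the holomorphic coordinate $z$ on $C$ defined by
$$W_z=\{X+zJX\ |\ X\in W\}.$$
Then $I$ and $-I$ are the points $0$ and $\infty$, and $\sigma(z)=-1/\bar z$. The spaces $\p_z$ form a holomorphic sub-bundle $\cP$ of $\g^\CM\otimes\cO$, and
\begin{equation}\label{split}
\cP\simeq(\h^\CM\otimes\cO)\oplus\cO(-1)^{2n},\qquad (\g^\CM\otimes\cO)/\cP\simeq\cO(1)^{2n}.
\end{equation}

If $Q$ is an invariant quaternionic structure, $\g^\CM$ acts on $Z$ by holomorphic vector fields. The field of $X$ is tangent to $C$ at $z$ exactly when $X\in\p_z$. We thus obtain an $H$-equivariant holomorphic bundle map
$$a:\cP\to\T C\simeq\cO(2).$$
It is {\em real}, meaning that it intertwines conjugation and $\sigma$. Below, a local section of $\cP$ is viewed as a complex vector field on $G\times C$, left-invariant along $G$.

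\begin{Lemma}\label{crit}
The vector fields $X-a(X)$, where $X$ runs through the local holomorphic sections of $\cP$, are closed under the Lie bracket. Conversely, let $H$ be connected, let $Q_o$ be a linear quaternionic structure on $\m$, and suppose that some real holomorphic map $a:\cP\to\T C$ has this property. Then $Q_o$ is $H$-invariant and defines a quaternionic structure on $G/H$.
\end{Lemma}

\begin{proof}
Let $\mathcal D$ be the distribution spanned by these fields and $\T^{0,1}C$. In the first statement, $\mathcal D$ is the preimage of $\T^{0,1}Z$ under the action map $G\times C\to Z$. It is therefore involutive, which gives the claim.

For the converse, take $X\in\h$. Then $a(X)$ is an infinitesimal rotation of $C$, and the hypothesis says that $\Ad(\exp tX)$ permutes the $\p_z$ according to its flow. Hence $Q_o$ is invariant, and $\mathcal D\cap\bar{\mathcal D}$ is the complexified tangent bundle along the connected fibers of $G\times C\to G\times_HC=Z$. So $\mathcal D$ descends to a $G$-invariant complex structure on $Z$. The map $d\pi$ is complex linear by construction, $\sigma$ is anti-holomorphic since $a$ is real, and the normal bundle of $C$ is given by \eqref{split}.
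\end{proof}

\begin{Lemma}\label{types}
An invariant quaternionic structure on $G/H$ is of exactly one of the following types:
\begin{itemize}
\item[H:] $a=0$.
\item[T:] $a$ vanishes only at two points $\pm I$, and $a(X)=-c(X)\,z\partial_z$ for a non-zero linear form $c$ on $\g^\CM$ which is imaginary on $\g$.
\item[S:] $a$ vanishes nowhere.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{split}, $a$ is a section of a sum of copies of $\cO(2)$ and $\cO(3)$. If $a\neq0$, its divisor of zeros has degree at most $3$. Being $\sigma$-invariant, it is empty or a pair of antipodal points. In the latter case $a=-c\,z\partial_z$ with $c\in H^0(\cP^*)$. Since $\cO(-1)$ has no cohomology, \eqref{split} gives $H^0(\cP^*)=(\g^\CM)^*$. Finally, $c$ is imaginary because $a$ and the rotation field $iz\partial_z$ are real.
\end{proof}

In type H we set $c=0$. For $a=-c\,z\partial_z$, the property in Lemma \ref{crit} reads
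\begin{equation}\label{int}
c([X,Y])=0,\qquad [X,Y]+c(X)\,zY'-c(Y)\,zX'\in\cP
\end{equation}
for all local holomorphic sections $X,Y$ of $\cP$. Here the bracket is taken pointwise and the prime is $d/dz$. In types H and T, it follows that $\p$ is a subalgebra. Moreover, the $G$-orbit of $I$ in $Z$ is an immersed complex hypersurface, because $a$ vanishes at $I$.

\section{The models}

Let $G$ be compact. We identify $\spl(1)$ with $\mathrm{Im}\,\HM=\langle\bi,\bj,\bk\rangle$. A {\em cascade} in $\g$ is a sequence of injective morphisms $\varphi_j:\spl(1)\to\g_{j-1}$, $1\le j\le k$, where $\g_0=\g$, the image $\gd_j$ of $\varphi_j$ is the subalgebra determined by a highest root of a simple ideal of $\g_{j-1}$, and $\g_j$ is the centralizer of $\gd_j$ in $\g_{j-1}$. By Fact \ref{roots} there are orthogonal decompositions
$$\g_{j-1}=\g_j\oplus\gd_j\oplus\f_j,$$
and $\f_j$ is an $\HM$-module with $qX=[\varphi_j(q),X]$ for $q\in\spl(1)$. The sum $\delta=\varphi_1+\dots+\varphi_k$ is again a Lie algebra morphism. We choose a subalgebra $\gl$ with $[\g_k,\g_k]\subset\gl\subset\g_k$ and put $V=\g_k/\gl$, so that
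$$\g/\gl=V\oplus\bigoplus_j(\gd_j\oplus\f_j).$$

\begin{Definition}\label{models}
The {\em models} are the following pairs $(\g,\h)$, with $Q_o$ given by an $\HM$-module structure on $\g/\h$. We require the connected subgroup $H$ with Lie algebra $\h$ to be closed.

{\em Type H.} Choose a decomposition $V=\RM e_1\oplus\dots\oplus\RM e_k\oplus V_0$ with $e_j\ne0$, and an $\HM$-module structure on $V_0$. Make $\RM e_j\oplus\gd_j$ into an $\HM$-module by $qe_j=\varphi_j(q)$ for $q\in\spl(1)$. Set $\h=\gl$.

{\em Type T.} Take data of type H with $V_0=0$, and a non-zero linear form $\gamma$ on $\g$ which vanishes on $[\g_k,\g_k]$ and on all $\gd_j$ and $\f_j$. Let
$$\Psi(X)=X+\gamma(X)\,\delta(\bi).$$
Set $\h=\Psi(\gl)$, and transport the module structure by $\Psi:\g/\gl\to\g/\h$.

{\em Type S.} Take data of type H with $V_0=0$ on $\hat\g=\g\oplus\RM E$, where $E$ is central, such that $\gl\subset\g$ and $e_1+\dots+e_k=E$ modulo $\gl$. Set $\h=\gl\oplus\delta(\spl(1))$, so that $\g/\h=(\hat\g/\gl)/\HM E$. Such data exist exactly when $V$, computed in $\g$, has dimension $k-1$.
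\end{Definition}

\begin{Proposition}\label{exist}
The models are homogeneous quaternionic manifolds.
\end{Proposition}

\begin{proof}
Types H and S are due to Joyce \cite{j}. We check all three using Lemma \ref{crit}.

{\bf Type H.} Let $I,J$ be the multiplications by $\bi,\bj$, and let $\eta_j=i\varphi_j(\bi)$. Let $\n^+$ be the sum over $j$ of the positive eigenspaces of $\ad\,\eta_j$ in $\g_{j-1}^\CM$. This is a subalgebra normalized by $\g_k$ and the $\eta_j$, and
$$[\g_k,\g_k]^\CM+\n^+\ \subset\ \p\ \subset\ \g_k^\CM+\textstyle\sum_j\CM\eta_j+\n^+.$$
Hence $[\p,\p]\subset[\g_k,\g_k]^\CM+\n^+\subset\p$. The same argument applies to any unit imaginary quaternion, so \eqref{int} holds with $c=0$.

The operator $\ad\,\delta(q)$ acts on $\HM e_j\simeq\HM$ by $x\mapsto qx-xq$, and on $\f_j$ as the multiplication $L_q$ plus an $\HM$-linear map. So if $V_0=0$ we have on $\g/\gl$
\begin{equation}\label{rot}
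[\ad\,\delta(q),L_{q'}]=L_{[q,q']},\qquad q,q'\in\spl(1).
\end{equation}

{\bf Type T.} Let $\cP$ be the bundle of the untwisted data. Put $\xi=\frac i2\delta(\bi)$ and $c=-2i\gamma$, so that $\Psi X=X+c(X)\xi$. By \eqref{rot}, $\ad\,\xi$ preserves $W$ and $[\ad\,\xi,J]=-J$ on $W$. Hence $DX:=[\xi,X]+zX'$ is a section of $\cP$ whenever $X$ is. The form $c$ vanishes on $\xi$, on $[\xi,\g^\CM]$ and on $[\p_z,\p_z]$. For sections $X,Y$ of $\cP$ we therefore get $c([\Psi X,\Psi Y])=0$ and
\begin{multline*}
[\Psi X,\Psi Y]+c(\Psi X)\,z(\Psi Y)'-c(\Psi Y)\,z(\Psi X)'\\
=\Psi\big([X,Y]+c(X)DY-c(Y)DX\big).
\end{multline*}
Thus $\Psi\cP$ satisfies \eqref{int}.

{\bf Type S.} Let $\gj_z\subset\g^\CM$ be the projections of the subalgebras $\hat\p_z\subset\hat\g^\CM$. Then $\p_z=\gj_z+\delta(\spl(1))^\CM$, and by \eqref{rot} the family $\gj_z$ is equivariant under $\delta(\Sp(1))$. The two summands meet in the projection of $(\HM E)^\CM\cap\hat\p_z$, which is the Borel subalgebra fixing $z$. Define $a$ to be zero on $\gj_z$, and to be the infinitesimal action on $C$ on $\delta(\spl(1))^\CM$. The bracket condition holds on each summand, and it holds for mixed brackets by equivariance.
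\end{proof}

\section{Reduction to compact groups}

In this section $G$ is simply connected and possibly non-compact, so the universal cover of $M$ is $\tilde M=G/H^0$. Passing to a finite cover of $M$, we assume that the closure of $\rho(H)$ is connected. We fix a Levi decomposition $\g=\s+\gr$, and let $G^\CM$ be the simply connected group with Lie algebra $\g^\CM$.

Let $B\supset H$ be the closed subgroup of those $g\in G$ for which $\Ad(g)$ preserves $\h$ and $Q_o$. It acts on $\tilde M$ from the right by automorphisms, and $\rho$ extends to $B$. Let $\gb_0$ be the kernel of $\rho_*:\gb\to\so(3)$. It contains every $X\in\gb$ for which $\ad X$ has only real eigenvalues. The image $\w$ of $\gb_0$ in $\gb/\h$ is a Lie algebra of $G$-invariant vector fields on $\tilde M$ which preserve $Q$. We will prove:
\begin{equation}\label{goal}
\gr\text{ is central, }\ \w\text{ is abelian, and the fields in $\w$ descend to }M.
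\end{equation}

\begin{Lemma}\label{redS}
In type S, \eqref{goal} holds, and $Z$ is a $G^\CM$-equivariant principal bundle over a flag manifold of $G^\CM$, with a compact complex torus as structure group.
\end{Lemma}

\begin{proof}
Since $a$ has no zeros, $\g^\CM$ spans $\T Z$ everywhere. As $Z$ is compact, $Z=G^\CM/L$. By Fact \ref{tits}, the normalizer $P$ of $L^0$ is parabolic. The group $\Gamma=L/L^0$ is a cocompact lattice in the connected complex Lie group $\Sigma=P/L^0$.

The Lie algebra $\gv$ of $\Sigma$ consists of the holomorphic vector fields on $\tilde Z=G^\CM/L^0$ which commute with $\g$. Now $\tilde Z$ is the twistor space of $\tilde M$, and its real structure commutes with $G$ and with the deck group $\Gamma$. It therefore defines a real form $\gv_\RM$ of $\gv$ which is invariant under $\Ad(\Gamma)$.

Push the invariant probability measure of $\Sigma/\Gamma$ forward by $s\mapsto\Ad(s)\gv_\RM$, and apply Fact \ref{dyn}(i). If $X\in\gv$ is $\ad$-nilpotent, we find that both $\ad X$ and $\ad(iX)$ preserve $\gv_\RM$, so $\ad X=0$. Consequently $\gv$ has no Levi factor and its nilradical is central. Thus $\gv$ is nilpotent, and then abelian.

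It follows that $Z\to G^\CM/P$ is a principal $\Sigma/\Gamma$-bundle. The radical acts by vertical holomorphic vector fields. By compactness these belong to $\gv$, so $\gr$ is central. The fields in $\w$ lift to elements of $\gv$, so they commute with each other and with $\Gamma$.
\end{proof}

In type T, the group $\rho(H)$ fixes the zero $I$ of $a$. In type H, either $\rho(H)$ fixes a point $I\in C$, or it is dense in $\SO(3)$ and we choose $I$ arbitrarily.

\begin{Lemma}\label{redHT}
In types H and T, \eqref{goal} holds, the normalizer $\q$ of $\p$ in $\g^\CM$ is parabolic, and $[\q,\q]\subset\p$.
\end{Lemma}

\begin{proof}
Let $N$ be the normalizer of $\p$ in $G$, with Lie algebra $\e=\g\cap\q$. Since $\g+\p=\g^\CM$ and $\g\cap\p=\h$, the complex Lie algebra $\gv=\q/\p$ is identified with $\e/\h\subset\m$, with complex structure $I$.

{\bf Step 1.} {\em There is a closed subgroup $H_1\subset B\cap N$ containing $H^0$, cocompact in $G$, with $H_1/H^0$ unimodular.}

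If $\rho(H)$ fixes $I$, take $H_1=H$. Otherwise $\rho(H)$ is dense. The real Zariski closure of $\Ad(H)$ preserves $\h$ and $Q_o$ and has finitely many components. Its Lie algebra therefore maps onto $\so(3)$, and so does its derived algebra. The latter lies in $\ad\,\g$, because a linear Lie algebra and its algebraic hull have the same derived algebra \cite[\S7]{bo}. Hence $\rho(B)=\SO(3)$. Let $H_1$ be the stabilizer of $I$ in $B$. The group $B/H^0$ contains the cocompact lattice $H/H^0$, and $B/H_1=C$ has an invariant measure. By Fact \ref{unim}, $H_1/H^0$ is unimodular.

Step 1 has three consequences. First, the $G$-orbit of $\p$ in the Grassmannian is compact and open in the $G^\CM$-orbit $F$. So $F$ is a flag manifold on which $G$ is transitive, and $\q$ is parabolic; in particular $\gr\subset\e$. Second, by Fact \ref{unim}, $\gv$ is unimodular and $N/H_1$ has an invariant probability measure. Third, Fact \ref{dyn}(i), applied to the $N$-orbit of $Q_o\subset\End(\m)$, gives
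\begin{equation}\label{nil}
X\in\e,\quad \ad X\text{ nilpotent on }\g\quad\Longrightarrow\quad X\in\gb_0.
\end{equation}

{\bf Step 2.} {\em $\gv$ is solvable, and $\q$ contains no simple ideal of $\s^\CM$.}

We start with an observation. Let $\g'$ be a finite-dimensional Lie algebra of vector fields on $\tilde M$ preserving $Q$ and the invariant complex structure $I$. Then the ideal of fields of type $(0,1)$ in $\g'^\CM$ is solvable. Indeed, $\g'^\CM$ acts faithfully on $\tilde Z$ because of the real structure, and this ideal vanishes along the hypersurface defined by $I$. At a point of that hypersurface, the isotropy representation of a semi-simple subalgebra of the ideal is trivial on a hyperplane, hence trivial. So its elements vanish to second order. As the subalgebra is perfect, they vanish to all orders, and it is zero.

If $\gv$ were not solvable, a complex subalgebra $\mathfrak{sl}(2,\CM)$ of $\gv$ would lift to an isomorphic real subalgebra of $\e$. The lift is spanned by $\ad$-nilpotent elements, so it lies in $\gb_0$ by \eqref{nil}. Its image $\g'\subset\w$ is semi-simple and $I$-invariant. The fields $X+iIX$, $X\in\g'$, then contradict the observation.

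If a simple ideal $\s'$ of $\s^\CM$ were contained in $\q$, the last term of the derived series of $\s'+\gr^\CM$ would be a non-zero perfect ideal of $\g^\CM$. It would lie in $\p$, since $\gv$ is solvable, and so would consist of fields of type $(0,1)$. This contradicts the observation for $\g'=\g$.

{\bf Step 3.} {\em $\gr\cap\h=0$ and $[\s,\gr]=0$.}

Write $\q=\gr^\CM+\bigoplus\q_j$, where $\q_j=\q\cap\s_j^\CM$ and the $\s_j$ are the simple ideals of $\s$. By Step 2 and Fact \ref{wolf}, either $\s_j$ is compact or $[\q_j,\q_j]$ is perfect. In both cases the image of $\s_j\cap\q_j$ in the solvable algebra $\gv$ is abelian. Since $\e=\gr+\bigoplus(\s_j\cap\q_j)$, we conclude that
\begin{equation}\label{ab}
\gv\text{ is the sum of an abelian subalgebra and the image of }\gr.
\end{equation}
Put $\gr_0=\gr^\CM\cap\p$. By \eqref{ab}, the quotient of $\gv$ by its ideal $\gr^\CM/\gr_0$ is abelian. Since $\gv$ is unimodular, $\q$ acts on $\gr^\CM/\gr_0$ with trace zero. Consider the holomorphic map $\Ad(g)\p\mapsto\Ad(g)\gr_0$ from $F$ to a Grassmannian of $\gr^\CM$. It pulls back the determinant of the universal quotient bundle, which is ample, to the trivial bundle. So it is constant, and $\gr_0$ is an ideal of $\g^\CM$. Then $\gr\cap\h=\gr_0\cap\g$ is an ideal of $\g$ inside $\h$, and hence zero.

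The kernel of the representation of $\g^\CM$ on $\gr^\CM/\gr_0$ contains $\p$. Moreover $\p+\gr^\CM\supset[\q,\q]$ meets every simple ideal of $\s^\CM$ non-trivially. The quotient of $\g^\CM$ by this kernel is thus solvable, so the kernel contains $\s$. Hence $[\s,\gr]\subset\gr_0\cap\g=0$.

{\bf Step 4.} {\em $\gr$ is abelian.}

By \eqref{nil}, the nilradical $\n$ of $\g$ acts $\HM$-linearly on $\m$. So $\ga=[\n,\g]\subset\n$ embeds in $\m$ as an $\HM$-submodule. Given $X\in\ga$, let $X_1\in\ga$ represent $IX$. Then $X+iX_1$ lies in the ideal $\gr_0$, so $\ad(X+iX_1)$ maps $\m^\CM$ into $W$. This operator commutes with $J$, and $W\cap JW=0$, so it is zero. Therefore $[X,\g]\subset\gr\cap\h=0$. Thus $\ga$ is central. Since $[\gr,\gr]\subset\n$, the algebra $\gr$ is nilpotent, and $\gr=\n$.

Let $X_\gr$ denote the $\gr$-component of $X\in\g$. The formula $\beta(X,Y)=[X_\gr,Y]=[X_\gr,Y_\gr]$ defines a skew-symmetric map $\m\times\m\to\m$. It is $\HM$-linear in $Y$, hence also in $X$. Then
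$$IJ\beta(X,Y)=\beta(IX,JY)=JI\beta(X,Y),$$
so $\beta=0$ and $[\gr,\gr]\subset\gr\cap\h=0$.

We have shown that $\gr$ is central. By \eqref{ab}, $\gv$ is abelian, so $[\q,\q]\subset\p$ and $\w\subset\gv$ is abelian. Parabolic subgroups are connected, so $N$, and with it $H_1$, acts trivially on $\gv$. Every element of $H$ is conjugate in $B$ to an element of $H_1$, and $B$ preserves $\w$. Hence $H$ acts trivially on $\w$, which means that $\w$ descends to $M$.
\end{proof}

\begin{Proposition}\label{compact}
Every compact homogeneous quaternionic manifold has a finite cover on which a compact group of automorphisms acts transitively.
\end{Proposition}

\begin{proof}
By \eqref{goal} and the Iwasawa decomposition, $G=KRT$, where $K$ is connected with compact Lie algebra $\gk$, $R=\exp\gr$ is central, and $T$ is connected and triangular in the adjoint representation. To $x\in M$ we associate its isotropy algebra $\h_x$, together with the space of endomorphisms of $\g$ which preserve $\h_x$ and induce an element of $Q_x$. This is a continuous equivariant map from $M$ to a product of Grassmannians. By Fact \ref{dyn}(ii), $T$ fixes a point of its image. After moving the base point we thus have $T\subset B$, and the Lie algebra of $T$ lies in $\gb_0$.

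Hence $T\cdot o$ is contained in the orbit of $o$ under the flows of $\w$. The connected group of automorphisms generated by $\gk+\gr+\w$ is therefore transitive. By \eqref{goal} its Lie algebra is compact, so it preserves a Riemannian metric. Its closure in the isometry group is compact and preserves $Q$.
\end{proof}

If $G$ preserves a hypercomplex structure spanning $Q$, then so does $\w$, and so does the compact group just constructed.

\section{The classification}

From now on $G$ is compact and $H$ is connected. We identify $\m$ with the orthogonal complement of $\h$ for an invariant scalar product. The type H case of the next result is the theorem of Dimitrov and Tsanov \cite{dt2}; the proof treats both types at once.

\begin{Proposition}\label{clHT}
If $G/H$ is of type H or T, then $(\g,\h)$, with the $\HM$-module structure defined by $I$ and $J$, is a model of the same type.
\end{Proposition}

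\begin{proof}
By Lemma \ref{redHT}, $[\q,\q]\subset\p\subset\q$. Here $\q=\gc\oplus\n^+$ is parabolic, with Levi factor $\gc=\q\cap\bar\q$. Choose a Cartan subalgebra $\gt$ of $\g$ inside $\gc$. Let $\R$, $\R_0$ and $\N$ be the roots of $\g^\CM$, $\gc$ and $\n^+$, ordered so that $\N$ is positive. Since $[\gc,\gc]\subset\h^\CM\subset\gc$, there is a subspace $\gu$ of the center of $\gc$ with
$$W=\n^+\oplus\gu,\qquad \gt^\CM=(\gt\cap\h)^\CM\oplus\gu\oplus\bar\gu.$$
By a {\em weight} we mean a linear form $\mu$ on $\gt^\CM$ with $\mu(\bar T)=-\overline{\mu(T)}$. A weight vanishing on $\gt_0:=\gt^\CM\cap\p$ is zero. In particular $[\p,\p]=[\gc,\gc]+\n^+$. By \eqref{int} and conjugation, $c$ vanishes on $[\gc,\gc]$ and on all root spaces. We regard it as a weight.

{\bf Step 1: the cocycle.} Extend $J:W\to\bar W\simeq\g^\CM/\p$ to $\p$ by zero on $\h^\CM$, and write $X*v=[X,v]+c(X)v$. We apply \eqref{int} to $X+zJX$ and $Y+zJY$, with $X,Y\in\p$. The terms of order one in $z$ give
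\begin{align}
&c([X,JY])+c([JX,Y])=0,\label{inst}\\
&J[X,Y]\equiv X*JY-Y*JX\mod\p.\label{cocycle}
\end{align}
Consider the Hermitian form $\nu(X)=-c([X,\bar X])$. Its kernel contains $\gt^\CM$, distinct root spaces are orthogonal for it, and on $\g_\alpha$ it has the sign of $\langle c,\alpha\rangle$. Taking $Y=J\bar X$ in \eqref{inst} gives
\begin{equation}\label{sign}
\nu(JX)=\nu(X),\qquad X\in W.
\end{equation}

Write $J=\sum_\mu J_\mu$, where $J_\mu:\p\to\g^\CM/\p$ has weight $-\mu$ under $\gt$. For $X=T\in\gt_0$, equation \eqref{cocycle} becomes $(c-\mu)(T)J_\mu Y\equiv Y*J_\mu T$. If $\mu\neq c$, we can choose $T$ with $(c-\mu)(T)\neq0$. Then $J_\mu Y\equiv Y*y_\mu$ for some $y_\mu\in\bar W$ of weight $-\mu$. Let $\cS\subset\N\cup\{0\}$ be the set of $\mu\ne c$ with $y_\mu\neq0$, and set $y_\mu=0$ for $\mu\notin\cS$. We obtain
\begin{align}
JY&\equiv\textstyle\sum_{\mu\in\cS}Y*y_\mu+J_cY,&&Y\in\p,\label{JY}\\
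JT&=\textstyle\sum_{\mu\in\cS}(c-\mu)(T)\,y_\mu+J_cT,&&T\in\gt_0.\label{JT}
\end{align}
The summands in \eqref{JT} have distinct weights. Since $J$ vanishes on $\h$,
\begin{equation}\label{onh}
c-\mu\text{ vanishes on }\gt\cap\h\text{ for all }\mu\in\cS.
\end{equation}

{\bf Step 2: the cascade.} We construct roots $\theta_1,\dots,\theta_k\in\cS$. Let $\R^j$ be the set of roots orthogonal to $\theta_1,\dots,\theta_j$. Write the coroot of $\theta_j$ as $H_j=T_j+U_j-\bar U_j$, with $T_j\in(\gt\cap\h)^\CM$ and $U_j\in\gu$. We require $\R^k=\R_0$ and:
\begin{itemize}
\item[a)] $\theta_j$ is the highest root of an irreducible component of $\R^{j-1}$;
\item[b)] $JX\equiv[X,y_{\theta_j}]$ for $X\in\g_{\theta_j}$;
\item[c)] $(c-\mu)(U_j)=0$ for $\mu\in\cS\setminus\{\theta_j\}$;
\item[d)] $\theta_j$ is orthogonal to $c$, to $\cS\setminus\{\theta_j\}$ and to $\R_0$.
\end{itemize}
Suppose that $\theta_1,\dots,\theta_{j-1}$ have been found and that $\R^{j-1}\neq\R_0$. Some component of $\R^{j-1}$ meets $\N$. Its highest root $\theta=\theta_j$ lies in $\N$. Let $0\neq X\in\g_\theta$.

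For $\mu\in\cS\setminus\{\theta\}$ we have $[X,y_\mu]\in\p$. This is clear for $\mu=0$, and the bracket vanishes if $\mu=\theta_l$ with $l<j$. Any other $\mu$ lies in $\R^{j-1}$ by d), so $\theta-\mu$ is not a negative root. Thus \eqref{JY} reduces to
$$JX\equiv[X,y_\theta]+J_cX,\qquad [X,y_\theta]\in\CM H_j.$$
Assume that $J_cX\neq0$. Then $J_cX$ has weight $-\beta$, where $c=\theta+\beta$ and $\beta\in\N\cup\{0\}$. By d), $\beta$ is zero or a positive root of $\R^{j-1}$, so $\langle\theta,\beta\rangle\ge0$. Hence $\langle c,\theta\rangle>0$ and $\langle c,-\beta\rangle\le0$. This gives $\nu(X)>0\ge\nu(JX)$, contradicting \eqref{sign}. So b) holds. As $JX\neq0$, we also get $\theta\in\cS$ and $J\g_\theta=\CM\bar U_j$.

Now $\nu(X)=\nu(JX)=0$, so $\theta$ is orthogonal to $c$. Since $J$ is real and $J^2=-1$, we have $JU_j\in\g_{-\theta}$, and \eqref{JT} gives c). For $\mu\in\cS\setminus\{\theta\}$, the weight $c-\mu$ therefore vanishes on $U_j$ and $\bar U_j$, and by \eqref{onh} on $T_j$. So $\mu(H_j)=c(H_j)=0$. Finally, for $Y\in[\gc,\gc]$, equation \eqref{cocycle} gives $J[Y,X]\equiv[Y,JX]=0$. Hence $[Y,X]=0$, and $\theta$ is orthogonal to $\R_0$. This proves d) and completes the induction.

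{\bf Step 3: the module structure.} Put $y_j=y_{\theta_j}$ for $1\le j\le k$. Then $[\bar y_j,y_j]=-\kappa_jH_j$ with $\kappa_j>0$. By b), $J\bar y_j=\kappa_j\bar U_j$, so $JU_j=-y_j/\kappa_j$. Comparison with \eqref{JT} shows that $\lambda_j:=\theta_j-c$ satisfies $\lambda_j(U_j)=1/\kappa_j$. By d) and \eqref{onh},
$$2=\lambda_j(H_j)=\lambda_j(U_j)-\lambda_j(\bar U_j)=2/\kappa_j.$$
Thus $\kappa_j=1$, and $(\bar y_j,H_j,-y_j)$ is a standard $\mathfrak{sl}_2$-triple. The formulas
$$\varphi_j(\bi)=-iH_j,\qquad\varphi_j(\bj)=-(y_j+\bar y_j)$$
therefore define a cascade, with $[\g_k,\g_k]^\CM=[\gc,\gc]$. The vector $\varepsilon_j=U_j+\bar U_j$ satisfies $I\varepsilon_j\equiv\varphi_j(\bi)$ modulo $\h$, $J\varepsilon_j=\varphi_j(\bj)$ and $IJ\varepsilon_j=\varphi_j(\bk)$.

Next, $\f_j^\CM$ is the sum of a space $\f_j^+$ and its conjugate, where $\f_j^+\subset\n^+$ is spanned by the $\g_\alpha$ with $\alpha\in\R^{j-1}$ and $\alpha(H_j)=1$. Let $X$ lie in such a root space. Clearly $IX=[\varphi_j(\bi),X]$. We have $J_cX=0$, since otherwise $c-\alpha$ would be a positive root of $\R^{j-1}$ with $(c-\alpha)(H_j)=-1$. By d), $\cS\subset\{0,\theta_1,\dots,\theta_k\}$, and $[X,y_\mu]\in\f_j^+$ for $\mu\in\cS\setminus\{\theta_j\}$. So $JX=[X,y_j]=[\varphi_j(\bj),X]$. Hence $\f_j$ has the module structure of Section 3.

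{\bf Step 4: the toral part.} By c) and Step 3, $\lambda_l(U_j)$ is $1$ for $l=j$ and $0$ otherwise. So $\gu=\langle U_1,\dots,U_k\rangle\oplus\gu_0$, where $\gu_0$ is the common kernel of the $\lambda_l$ in $\gu$. By d), $c\notin\N$. Thus $J_c\gu\subset\bar\gu$, and $J_c\gu=0$ if $c\neq0$. Now \eqref{JT} shows that $\gu_0=\{T\in\gu\ |\ JT\in\bar\gu\}$. It follows that $J\gu_0=\bar\gu_0$, so $V_0=\g\cap(\gu_0+\bar\gu_0)$ is an $\HM$-module and $\dim\gu_0$ is even. If $c\neq0$, then \eqref{JT} gives $J\gu_0\subset\CM y_0$, and so $V_0=0$.

Let $\gamma=\frac i2c$. It vanishes on $[\g_k,\g_k]$, $\gd_j$ and $\f_j$. Define $\Psi$ as in Definition \ref{models}, with $\Psi=\mathrm{id}$ if $c=0$. For $T\in\gt$ we have $\Psi^{-1}T=T-\frac12c(T)\sum H_j$, so $\theta_l(\Psi^{-1}T)=\lambda_l(T)$. The $\lambda_l$ vanish on $\gt\cap\h$, on the $\varepsilon_j$ and on $V_0$. Hence $\gl=\Psi^{-1}\h$, the vectors $e_j=\Psi^{-1}\varepsilon_j$ and $V_0$ all lie in $\g_k$. Finally, the decomposition
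$$\gt=(\gt\cap\h)\oplus V_0\oplus\textstyle\bigoplus_j\langle\varepsilon_j,\varphi_j(\bi)\rangle$$
gives $\g_k/\gl=V_0\oplus\bigoplus_j\RM e_j$. These are the required data.
\end{proof}

\begin{Proposition}\label{clS}
If $G/H$ is of type S, then it is a model of type S.
\end{Proposition}

\begin{proof}
The compact group $G$ is transitive on the flag manifold of Lemma \ref{redS}, and the stabilizer of a point acts on the fiber by translations. So $Z/G$ is a torus. On the other hand, $Z/G=C/\rho(H)$ is a sphere, an interval or a point. It is therefore a point, and $\rho(H)=\SO(3)$. We write $\h=\gl\oplus\delta_0(\spl(1))$, where $\gl=\ker\rho_*$ and $\delta_0$ is an isomorphism onto the complementary ideal.

We now use the Swann bundle $\cU\to M$ \cite{sa,pps}. It is a natural principal $\RM_+\times\SO(3)$-bundle, and $\cU/\RM_+$ is the bundle of frames $(I,J,K)$ of $Q$. It has a natural hypercomplex structure which is preserved by $\RM_+$ and rotated by $\SO(3)$. The projection to $M$ is $\HM$-linear at each point, for the frame defined by that point.

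Since $\rho(H)=\SO(3)$, the compact group $G\times(\RM_+/2^{\mathbb Z})$ acts transitively on $\cU/2^{\mathbb Z}$ preserving the hypercomplex structure. This action is of type H. Its Lie algebra is $\hat\g=\g\oplus\RM E$, and its isotropy algebra is $\gl$. We normalize $\delta_0$ so that it satisfies \eqref{rot} on $\hat\g/\gl$. The vertical space $\RM E\oplus\delta_0(\spl(1))$ is an $\HM$-submodule with quotient $\m$. The map $q\mapsto qE$ is $\spl(1)$-equivariant, so after rescaling $E$ we have $qE=\delta_0(q)$.

Proposition \ref{clHT} provides data $\varphi_j,e_j,V_0$ for $(\hat\g,\gl)$. We use the notation of its proof. The element $\delta_0(\bi)$ normalizes $\p$, so it lies in $\gc$ and acts trivially on $V_0$. By \eqref{rot}, $V_0=0$. Since $E$ is central, $E\equiv\sum t_je_j$ modulo $\gl$ for some real $t_j$, and then $\delta_0\equiv\sum t_j\varphi_j$. Restricting \eqref{rot} to $\HM e_j$ gives $t_j=1$. Thus $E\equiv\sum e_j$ and $\h=\gl\oplus\delta(\spl(1))$.
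\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact}, a finite cover of $M$ is of the form $G/H$ with $G$ compact and connected. After a further finite cover, $H$ is connected. We conclude by Lemma \ref{types} and Propositions \ref{clHT} and \ref{clS}. The converse is Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
If $M$ is simply connected, the semi-simple part of a compact connected transitive group is still transitive. We may thus take $G$ compact, semi-simple and simply connected. Then $H$ is connected, and $G/H$ is a model. The cascade splits into cascades of the simple factors of $\g$. None of them is empty, because the action is almost effective.

Call the $j$-th step of the cascade {\em ordinary} if it takes place in an ideal $\su(N)$ of $\g_{j-1}$ with $N\ge3$. Let $d$ be the number of other steps. By the table in Fact \ref{roots}, the center of $\g_k$ has dimension $k-d$, so $\dim V\le k-d$. On the other hand, $\dim V\ge k$ in types H and T, and $\dim V=k-1$ in type S. Let $L$ be the connected subgroup with Lie algebra $[\g_k,\g_k]$. A simple factor of $G$ with only ordinary steps contributes a factor $\SU(N)/\SU(N-2r)$, $0<2r<N$, to $G/L$.

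In types H and T we get $d=0$, $V_0=0$ and $\h=\gl=[\g_k,\g_k]$. So $M$ is a Stiefel product.

In type S with $d=0$, the algebra $\gl$ is the sum of $[\g_k,\g_k]$ and a line in the center of $\g_k$. This gives the second family.

In type S with $d=1$, we have $\gl=[\g_k,\g_k]$ and $M=(G/L)/\Sp(1)$, where $\Sp(1)$ acts from the right through $\delta$. Here $G/L=Y\times X$, and $X$ comes from the simple factor containing the non-ordinary step. If that factor is of type $A$, this step is its last one, and $X=\SU(2r)$. Otherwise it is its first one. If it is the only one, then $X=G/K$. The table shows that ordinary steps can follow only in $\so(6)\subset\so(10)$, where one is possible, and in $\su(6)\subset\mathfrak e_6$, where one or two are possible. These give the remaining three spaces $X$.

Conversely, in each case $V$ has the dimension required in Definition \ref{models}, so Proposition \ref{exist} applies.
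\end{proof}

For these spaces, $\mathrm{rk}\,G-\mathrm{rk}\,H$ equals $2k$ in types H and T and $2k-2$ in type S. So $\chi(M)\neq0$ only in type S with $k=1$, that is, for the Wolf spaces. It remains to show that type T is needed. On a Stiefel product, the forms $\gamma$ of Definition \ref{models} are the non-zero elements of a $k$-dimensional space.

\begin{Proposition}\label{new}
A model of type T with $G$ semi-simple and simply connected is not isomorphic, as a quaternionic manifold, to any model of type H or S.
\end{Proposition}

\begin{proof}
Let $D\subset Z$ be the hypersurface $G\cdot I$. For $X\in\p$, write $X=(X+zJX)-zJX$ along $C$. The first term gives the vector $-c(X)z\partial_z+O(z^2)$, and the field of $JX$ is tangent to $D$. So $\p$ acts on the normal line of $D$ at $I$ by the character $c$, up to sign.

Suppose that the normal bundle of $D$ has a non-zero holomorphic section. Evaluation at $I$ is then a non-zero $\p$-eigenvector in the dual of the finite-dimensional $\g^\CM$-module of sections. It is annihilated by $[\p,\p]$, hence by all positive root vectors. Its weight is $\pm c$, since weights are determined by their restrictions to $\gt_0$. So $c$ or $-c$ is dominant, and $\nu$ is semi-definite on $W$. But \eqref{sign} gives $\nu(J\bar X)=-\nu(X)$, so $\nu$ vanishes on $W$. Then $c$ is orthogonal to all roots, and $c=0$ because $\g$ is semi-simple. This is a contradiction.

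Every holomorphic vector field on $Z$ is therefore tangent to $D$. So the identity component of the automorphism group is not transitive on $Z$. For a model of type S it is transitive. The same holds for a simply connected model of type H. Indeed, we may then take the group semi-simple, so that $V_0=0$, and by \eqref{rot} the right action of $\delta(\Sp(1))$ rotates the complex structures.
\end{proof}

\appendix
\section{Root systems, flag manifolds and invariant measures}

\begin{Fact}[\cite{w65}]\label{roots}
Let $\theta$ be the highest root of a compact simple Lie algebra, with coroot $H_\theta$. Every other positive root $\alpha$ satisfies $\alpha(H_\theta)\in\{0,1\}$. If $\alpha(H_\theta)=0$, then $\alpha\pm\theta$ are not roots. Hence the Lie algebra is the sum of the subalgebra $\gd\simeq\spl(1)$ determined by $\theta$, of its centralizer, and of copies of the standard representation $\HM$ of $\gd$. The centralizers are as follows:
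$$\begin{array}{c|c|c}
\su(N),\ N\ge3&\spl(N),\ N\ge1&\so(N),\ N\ge7\\ \hline
\RM\oplus\su(N-2)&\spl(N-1)&\su(2)\oplus\so(N-4)
\end{array}$$
$$\begin{array}{c|c|c|c|c}
\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\su(2)&\spl(3)&\su(6)&\so(12)&\mathfrak e_7
\end{array}$$
\end{Fact}

\begin{Fact}[\cite{t}, \cite{ak}]\label{tits}
A compact orbit of a connected complex Lie group, acting linearly and holomorphically on a projective space, is a flag manifold. Its isotropy groups are parabolic; in particular they are connected and contain the radical. Consequently, if $L$ is a closed complex subgroup with $G^\CM/L$ compact, the normalizer of $L^0$ is parabolic.
\end{Fact}

\begin{Fact}\label{wolf}
Let $S$ be a connected real simple Lie group, and let $\q\subset\s^\CM$ be a parabolic subalgebra containing no simple ideal. If $S$ is transitive on the corresponding flag manifold $F$, then $\s$ is compact or $[\q,\q]$ is perfect.

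Indeed, if $\s^\CM$ is simple and $\s$ is non-compact, Wolf \cite{w01} proved that $(\s,F)$ is $(\mathfrak{sl}(m,\HM),\CP^{2m-1})$ with $m\ge2$, or $(\so(1,2m-1),\SO(2m)/\U(m))$ with $m\ge3$. Then $[\q,\q]$ is $\mathfrak{sl}_{2m-1}\ltimes\CM^{2m-1}$ or $\mathfrak{sl}_m\ltimes\Lambda^2\CM^m$. If $S$ is complex, then $F=S/P_1\times S/P_2$ for proper parabolic subgroups containing a common Borel subgroup. Neither contains the lowest root space, so the orbit of the base point is not open.
\end{Fact}

\begin{Fact}\label{unim}
Let $L$ be a closed subgroup of a Lie group $S$. If $S$ is unimodular and $S/L$ has an invariant measure, then $L$ is unimodular. If $L$ is unimodular and cocompact, then $S$ is unimodular and $S/L$ has an invariant probability measure. For the second statement, note that $S/L$ carries a measure which $S$ rescales by its modular character, and that this measure is finite.
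\end{Fact}

\begin{Fact}\label{dyn}
The following hold in real projective spaces, and hence in products of Grassmannians.

(i) A one-parameter unipotent group which preserves a probability measure fixes every point of its support (cf.\ \cite{f}). This follows from Poincar\'e recurrence, since every orbit converges to a fixed point.

(ii) A connected triangular group has a fixed point in every non-empty compact invariant set \cite{v}.
\end{Fact}

\end{document}
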